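\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\scl}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the enumeration of\\ chiral polyhedra in ordinary space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Schulte proved that the discrete chiral polyhedra in Euclidean space $\BE^3$ form six families, three with finite skew faces and three with helical faces. We give a short proof of this theorem, including the exact ranges of the parameters and the classification up to congruence and affine equivalence. One reflection argument and one trace identity produce all six families. Their translation groups are then read off from the defining relations of the rotation groups of the tetrahedron, cube and octahedron.
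\end{abstract}

\section{Introduction}

This paper is concerned with polyhedra in $\BE^3$ in the sense of Gr\"unbaum~\cite{gr}, whose faces may be skew or infinite polygons. Such a polyhedron is \emph{regular} if its symmetry group is transitive on the flags. It is \emph{chiral} if there are two flag orbits and adjacent flags never belong to the same one. The discrete regular polyhedra were found by Gr\"unbaum~\cite{gr} and Dress~\cite{d1,d2}; a shorter derivation is given by McMullen \& Schulte~\cite[Section~7E]{arp}.

The discrete chiral polyhedra were enumerated by Schulte in two papers. The first~\cite{s1} deals with those whose faces and vertex-figures are finite and skew. The second~\cite{s2} shows that there are no others with finite faces, and that those with infinite faces form three families with helical faces. Later, Pellicer \& Weiss~\cite{pw} determined the combinatorial structure of these polyhedra. Bracho, Hubard \& Pellicer~\cite{bhp} gave a unified treatment of the structural results that also covers hyperbolic and projective space. For the general theory of chiral polytopes see~\cite{pel}.

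We give a new proof of the main result of~\cite{s2}, stated below as Theorem~\ref{main}. In~\cite{s2}, the unwanted cases are removed by listing special groups, writing down generators for each, and examining blended polyhedra separately. The three families are then treated one at a time, each through a calculation with words in half-turns and a list of vertex-stars. Here the finite, planar and blended cases, and those with planar faces, disappear together, because in each of them an extra symmetry is available. A trace identity leaves three configurations of axes. For helical faces, the translation group is the normal closure of a single translation, so that discreteness is automatic. The existence problem for all three families then comes down to testing six points for membership in a lattice. No result of~\cite{s1,s2} is assumed, and the classification of regular polyhedra is not used.

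Several ingredients are taken from earlier work. The distinguished generators, the form of Wythoff's construction, the coordinates and the regularity test (Lemma~\ref{test}) follow~\cite{s1,s2}. The device of changing the sign of a generator to obtain a rotation comes from \cite[Section~7E]{arp}. The isometries $\pm R$ below appear at the end of~\cite{s2}, where they explain why each family has two regular members; here they are used at the outset. The division into skew and helical faces is a structural result of the kind treated in~\cite{bhp}, and we claim no novelty for the use of reflections to obtain it. Our contribution is the short route to the complete list.

Section~\ref{basic} fixes the notation and states the theorem. It is proved in Sections~\ref{special}, \ref{exist} and~\ref{helical}. Section~\ref{finite}, which is not needed for that proof, obtains the enumeration of~\cite{s1} by the same method.

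\section{Basic notions}
\label{basic}

A \emph{polyhedron} in $\BE^3$ is a faithful realization of an abstract polyhedron \cite[Ch.~2,~5]{arp}. Concretely, it is a connected simple graph, whose vertices are distinct points of $\BE^3$, together with a set of \emph{faces}, each a cycle or a two-way infinite path in the graph. Every edge lies in exactly two faces, and the edges and faces at each vertex form a single polygon. It is \emph{discrete} if bounded sets contain only finitely many vertices. A \emph{flag} is an incident triple (vertex, edge, face), and two flags are \emph{adjacent} if they differ in one element. By connectedness, an automorphism is determined by its effect on one flag. Symmetries are isometries of the affine hull; if this is not $\BE^3$, we let them act trivially on the orthogonal directions.

Mappings act on the right, $o$ is the origin, and $x=(\xi_1,\xi_2,\xi_3)$. An isometry $g$ has the form $x\mapsto xg'+og$ with $g'$ orthogonal. For a group $G$ of isometries, the linear parts $g'$ form the \emph{special group} $G_*$. The kernel of $g\mapsto g'$ is the translation subgroup $L$, which we regard as a $G_*$-invariant group of vectors. We call $G$ \emph{irreducible} if $G_*$ leaves no line or plane through $o$ invariant, and we write $G_o$ for the stabilizer of $o$.

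Let $P$ be a discrete chiral polyhedron with symmetry group $G$. Every vertex, edge and face lies in flags of both orbits, so $G$ is transitive on each kind. The edges thus have equal length, and the vertices have a common finite valency $q$. Moreover $q\geq3$, since otherwise the graph would contain only one possible face.

Choose a base flag $(o,\{o,v\},F)$. Let $u$ be the other neighbor of $o$ on $F$, and $\bar F$ the other face on $\{o,v\}$. Two flags adjacent to a common flag lie in the same orbit, so there are symmetries
\[ S\colon (o,\{o,u\},F)\mapsto(o,\{o,v\},\bar F),\qquad
   T\colon (o,\{o,v\},F)\mapsto(v,\{o,v\},\bar F). \]
The involution $T$ interchanges $o$ with $v$ and $F$ with $\bar F$. The linear map $S$ advances the edges at $o$ by one step. It has period $q$, and is transitive on the $q$ flags at $o$ in either orbit. Hence
\begin{equation}\label{stab}
G_o=\scl{S}.
\end{equation}
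Since the graph is connected, $G=\scl{S,T}$. We call $S,T$ the \emph{distinguished generators}. The element $U:=TS^{-1}$ preserves $F$, and takes $v$ to $o$ and $o$ to $u$. (In~\cite{s2}, $U$ and $S$ are denoted by $S_1$ and $S_2$.)

Thus $P$ can be recovered by \emph{Wythoff's construction}, as follows. Given a linear isometry $S$ and an involutory isometry $T$ with $v:=oT\neq o$, put $G:=\scl{S,T}$ and $U:=TS^{-1}$, and let $F$ be the edge-path with successive vertices $oU^k$ ($k\in\BZ$). Then $\CW(S,T)$ consists of the images under $G$ of $o$, $\{o,v\}$ and $F$. We always write
\[ xT=xB+v,\qquad\text{so that}\quad B^2=I,\quad vB=-v . \]
From $TS=TU^{-1}T$ and $v=oU^{-1}$ we obtain $o(TS)^k=oU^{-k-1}T$. Hence $\CW(S^{-1},T)=\CW(S,T)$, with $FT$ replacing $F$ as the base face. It follows that an invertible linear map $M$ with
\begin{equation}\label{conj}
M^{-1}SM=S^{\pm1},\qquad M^{-1}BM=B
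\end{equation}
carries $\CW(S,T)$ to the figure with the same $S$ and $B$, and with $vM$ in place of $v$.

\begin{lemma}\label{test}
If $S,T$ are the distinguished generators of a chiral polyhedron, then no linear isometry fixes $v$, inverts $S$ by conjugation, and commutes with $B$.
\end{lemma}

\begin{proof}
By the above, such an isometry would be a symmetry fixing $o$ and $v$ and taking $F$ to $FT=\bar F$. It would map the base flag to an adjacent flag.
\end{proof}

We require two classical facts.
\begin{itemize}
\item[(F1)] (Bieberbach~\cite{bi}; see \cite[\S5.4]{ra}.) A discrete group of isometries of $\BE^3$ has an invariant affine subspace, of dimension $r\geq0$ say, on which a subgroup of finite index acts as an $r$-dimensional lattice of translations.
\item[(F2)] (See~\cite{cm}.) Let $K=\{p,n\}$ be a Platonic solid, $A$ a rotation through $2\pi/n$ about a vertex, and $B$ the half-turn about the midpoint of an edge at this vertex. Then $A$ and $B$ generate the rotation group $H$ of $K$, with defining relations $A^n=B^2=(BA^{-1})^p=I$.
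\end{itemize}

Table~\ref{tab} lists three instances of (F2). In each, the vector given for the axis $\ell$ of $A$ is a vertex of $K$. We put $C:=BA^{-1}$, and denote by $\Pi$ the plane spanned by the axes $\ell$ and $m$ of $A$ and $B$. The reflection $R$ in $\Pi$ inverts $A$ and commutes with $B$. The vector $v$ is a general vector perpendicular to $m$, and we call it \emph{admissible} if it lies neither in $\Pi$ nor in $\Pi^\perp$.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $i=1$ & $i=2$ & $i=3$\\
\hline\hline
$K=\{p,n\}$ & $\{3,3\}$ & $\{4,3\}$ & $\{3,4\}$\\
$xA$ & $(\xi_2,\xi_3,\xi_1)$ & $(\xi_2,\xi_3,\xi_1)$ & $(\xi_3,\xi_2,-\xi_1)$\\
$xB$ & $(-\xi_1,\xi_2,-\xi_3)$ & $(\xi_2,\xi_1,-\xi_3)$ & $(\xi_2,\xi_1,-\xi_3)$\\
$xC$ & $(-\xi_3,-\xi_1,\xi_2)$ & $(-\xi_3,\xi_2,\xi_1)$ & $(\xi_3,\xi_1,\xi_2)$\\
\hline
axis $\ell$ of $A$ & $(1,1,1)$ & $(1,1,1)$ & $(0,1,0)$\\
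axis $m$ of $B$ & $(0,1,0)$ & $(1,1,0)$ & $(1,1,0)$\\
axis vector $f$ of $C$ & $(1,-1,-1)$ & $(0,1,0)$ & $(1,1,1)$\\
$\Pi$ & $\xi_1=\xi_3$ & $\xi_1=\xi_2$ & $\xi_3=0$\\
\hline
$v$ & $(a,0,b)$ & $(c,-c,d)$ & $(c,-c,d)$\\
admissible if & $b\neq\pm a$ & $cd\neq0$ & $cd\neq0$\\
$v\cdot f$ & $a-b$ & $-c$ & $d$\\
\hline
\end{tabular}
\caption{\it The three configurations.}
\label{tab}
\end{table}

For $i=1,2,3$ and $\eps=\pm1$ we define the six \emph{families}
\[ P_i^{\pm}:=\CW(S,T),\qquad S:=\eps A,\quad xT:=xB+v, \]
with real parameters $(a,b)$ or $(c,d)$. The $P_i^+$ are the polyhedra $P_i$ of~\cite{s2}.

\begin{theorem}[Schulte~\cite{s2}]\label{main}
Every discrete chiral polyhedron in $\BE^3$ is infinite and has an irreducible symmetry group. Moreover:
\begin{itemize}
\item[\rm(a)] Those with finite faces have skew faces and skew vertex-figures, and so belong to the class enumerated in~\cite{s1}.
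\item[\rm(b)] Up to congruence, those with infinite faces are precisely the following:
\[ \begin{array}{llll}
P_1^+(a,b), & b\neq\pm a, & \text{type }\{\infty,3\}, & \text{helices over triangles};\\[2pt]
P_2^+(c,d), & cd\neq0,\ d/c\notin 2+4\BZ, & \text{type }\{\infty,3\}, & \text{helices over squares};\\[2pt]
P_3^+(c,d), & cd\neq0,\ c/d\notin\BZ, & \text{type }\{\infty,4\}, & \text{helices over triangles}.
\end{array} \]
\item[\rm(c)] Two polyhedra in {\rm(b)} are affinely equivalent if and only if they lie in the same family and, for some $\lambda\neq0$, their parameters are related by
\[ (a,b)\mapsto\lambda(a,b)\ \text{ or }\ \lambda(b,a),\qquad\text{respectively}\quad (c,d)\mapsto\lambda(\pm c,d). \]
They are congruent if and only if this holds with $\lambda=\pm1$.
\end{itemize}
\end{theorem}

\section{The special group}
\label{special}

Let $S,T$ be the distinguished generators of a discrete chiral polyhedron. Write $S=\eps A$, where $\eps:=\det S$ and $A$ is a rotation. Since $A^2=S^2\neq I$, the period of $A$ is at least $3$. Let $\ell$ be its axis. We call two lines through $o$ \emph{oblique} if they are neither equal nor perpendicular.

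\begin{lemma}\label{mirror}
The map $B$ is a half-turn whose axis $m$ is oblique to $\ell$. If $\Pi$ is the plane spanned by $\ell$ and $m$, then $v\notin\Pi\cup\Pi^\perp$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be any plane containing $\ell$ and $v$. The reflection in $\Sigma$ fixes $v$ and inverts $S$. By Lemma~\ref{test} it does not commute with $B$, so it does not preserve the $(-1)$-eigenspace of $B$. This eigenspace contains $v$, and hence has dimension neither $1$ nor $3$. Thus $B$ is a half-turn, with axis $m\perp v$.

For the same reason, no such $\Sigma$ contains $m$ or is perpendicular to $m$. The first statement says that $\ell\neq m$ and $v\notin\Pi$. The second says that $\ell\not\perp m$. Finally, if $R$ is the reflection in $\Pi$, then $-R$ inverts $S$, commutes with $B$ and fixes $\Pi^\perp$ pointwise. Hence $v\notin\Pi^\perp$.
\end{proof}

The next lemma uses only the properties just established. It therefore also applies to the six families whenever $v$ is admissible.

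\begin{lemma}\label{irred}
The group $G=\scl{S,T}$ is irreducible and leaves no proper affine subspace invariant.
\end{lemma}

\begin{proof}
The only line through $o$ invariant under $S$ is $\ell$, and $B$ moves $\ell$. Hence $G_*$ has no invariant line and, by orthogonality, no invariant plane. A proper affine subspace invariant under $G$ could thus only be a point $z$. But $zS=z$ gives $z\in\ell$, and then $zT=z$ gives $v=z-zB\in\Pi$, a contradiction.
\end{proof}

\begin{lemma}\label{three}
A discrete chiral polyhedron is infinite, and in suitable orthonormal coordinates its distinguished generators are those of some $P_i^\pm$, with $v$ admissible.
\end{lemma}

\begin{proof}
The group $G$ is discrete, because the orbit $oG$ is discrete and $G_o$ is finite. By (F1) and Lemma~\ref{irred}, $L$ is a $3$-dimensional lattice. So the polyhedron is infinite, and the elements $S=\eps A$ and $U'=\eps BA^{-1}$ of $G_*$ have integral traces.

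Let $\theta$ be the angle of $A$, and put $k:=3-\tr A=2-2\cos\theta$. Since $A^2\neq I$, we have $k\in\{1,2,3\}$. Let $\varphi$ be the angle between $\ell$ and $m$, and $e$ a unit vector on $m$. Then $xB=2(x\cdot e)e-x$, and therefore
\begin{align*}
1+\tr(BA^{-1}) &= 1+2\,e\cdot(eA^{-1})-\tr A\\
 &= 2(\cos^2\varphi+\sin^2\varphi\cos\theta)-2\cos\theta \;=\; k\cos^2\varphi .
\end{align*}
As the axes are oblique, this is an integer strictly between $0$ and $k$. Hence
\[ (k,\cos^2\varphi)=(3,\tfrac13),\quad(3,\tfrac23)\quad\text{or}\quad(2,\tfrac12). \]
These are the values in the three columns of Table~\ref{tab}. Move $\ell$ and $m$ to the lines in the appropriate column, and apply $R$ if $A$ then turns the wrong way. This gives the tabulated $A$ and $B$, and $v$ is admissible by Lemma~\ref{mirror}.
\end{proof}

From now on, $S$ and $T$ belong to one of the six families and $v$ is admissible. Table~\ref{tab} shows that $v$ is not perpendicular to $f$. Neither is it parallel to $f$, since $v\perp m$ and $f\not\perp m$.

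The map $TA^{-1}$ is given by $x\mapsto(x-v)C$. Since $C+C^2+\dots+C^p$ is $p$ times the orthogonal projection on $f$, the power $(TA^{-1})^p$ is the translation by
\begin{equation}\label{pitch}
t:=-p\,\frac{v\cdot f}{f\cdot f}\,f=(b-a)(1,-1,-1),\quad(0,4c,0)\quad\text{or}\quad-d(1,1,1),
\end{equation}
according as $i=1$, $2$ or $3$. In particular, $t\neq o$.

\begin{lemma}\label{faces}
The faces of $P_i^+$ are helices over $p$-gons. The faces and vertex-figures of $P_i^-$ are finite skew polygons.
\end{lemma}

\begin{proof}
If $\eps=1$, then $U=TA^{-1}$ is a screw motion whose linear part has period $p$. The edge $\{o,v\}$ of $F$ is not parallel to its axis, so $F$ is a helix over a $p$-gon.

If $\eps=-1$, then $S=-A$ and $U'=-C$. As $A$ and $C$ have period $3$ or $4$, both $S$ and $U$ are rotatory reflections, of period $6$ or $4$. An orbit of such a map is a skew polygon unless it lies on the axis or in the mirror. For $U$, this is excluded because $v$ is neither parallel nor perpendicular to $f$. For $S$, it is excluded because $v\in\ell$ would give $v\in\Pi$, while $v\perp\ell$ would give $v\in\Pi^\perp$.
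\end{proof}

This proves the first sentence and part (a) of Theorem~\ref{main}.

\section{Existence and equivalence}
\label{exist}

We now show that the necessary condition \eqref{stab} is also sufficient for $\CW(S,T)$ to be a chiral polyhedron. The arguments are the same for all six families.

\begin{lemma}\label{poly}
If $G_o=\scl{S}$, then $\CW(S,T)$ is a polyhedron whose valency is the period $q$ of $S$. The group $G$ has two orbits on its flags, and adjacent flags lie in different orbits.
\end{lemma}

\begin{proof}
The graph is connected, because the component of $o$ is invariant under $S$ and $T$. Since $T$ reverses the base edge, $G$ is transitive on the directed edges. No non-trivial power of $S$ fixes a point outside $\ell$, and $v\notin\ell$. So $G$ is simply transitive on the directed edges, and the neighbors of $o$ are the $q$ distinct points $vS^j$.

Suppose that $oU^k=o$. Then $U^k$ lies in $\scl{S}$, so it commutes with $S$ and $U$ and is central in $G$. It therefore fixes every vertex, and $U^k=I$ by Lemma~\ref{irred}. Thus $F$ is a cycle or a two-way infinite path. Orient it so that it runs through $v,o,vS^{-1}$.

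The directed edges of $Fg$ are the images of $(v,o)$ under the coset $\scl{U}g$. Hence each directed edge lies in exactly one of the oriented polygons $Fg$. Those through $o$ are the polygons $FS^j$, and $FS^j$ runs through $vS^j,o,vS^{j-1}$. Since $q\geq3$, no two of them have the same pair of edges at $o$. So the oriented polygons remain distinct when their orientations are forgotten, each edge lies in exactly two faces, and the edges and faces at $o$ form a single $q$-gon.

Call a flag positive if its edge, directed by its face, points towards its vertex, and negative otherwise. Adjacent flags have opposite signs. The flags of either sign correspond to the directed edges, so they form one orbit of $G$.
\end{proof}

\begin{lemma}\label{equiv}
The polyhedra of Lemma~\ref{poly} are chiral. Two of them, with vectors $v$ and $\tilde v$, are affinely equivalent if and only if they lie in the same family and $\tilde v=\lambda v$ or $\tilde v=\lambda vR$ for some $\lambda\neq0$. They are congruent if and only if this holds with $\lambda=\pm1$.
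\end{lemma}

\begin{proof}
The maps $\lambda I$ and $\lambda R$ satisfy \eqref{conj}, so the conditions are sufficient.

Conversely, let $M$ be an affine equivalence from $\CW(S,T)$ to $\CW(\tilde S,\tilde T)$. After composing with a symmetry, we may assume that $oM=o$ and $vM=\tilde v$. Then $M^{-1}TM$ reverses the base edge of the second polyhedron and interchanges the two faces on it, while $M^{-1}SM$ advances the edges at $o$ by one step. An affine automorphism is determined by its effect on one flag, since the vertices affinely span $\BE^3$. Hence
\[ M^{-1}TM=\tilde T,\qquad M^{-1}SM=\tilde S^{\pm1}. \]
So the two polyhedra have the same $\eps$, $n$ and $p$, and lie in the same family. (Note that $BA$, being conjugate to $C^{-1}$, also has period $p$.) Now $M$ or $MR$ commutes with $S$ and $B$. This map has a real eigenvalue $\lambda$, whose eigenspace is invariant under $G_*$ and so is $\BE^3$. Therefore $M=\lambda I$ or $M=\lambda R$, with $\lambda=\pm1$ if $M$ is an isometry.

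In particular, a non-trivial symmetry of $\CW(S,T)$ fixing $o$ and $v$ could only be $\pm R$. But neither fixes an admissible $v$. So the polyhedron is not regular, and by Lemma~\ref{poly} it is chiral.
\end{proof}

It remains to decide when $G$ is discrete and $G_o=\scl{S}$. The group $G_o$ consists of the linear maps in $G$, so
\begin{equation}\label{crit}
G_o=\{\,g'\mid g\in G,\ og\in L\,\}.
\end{equation}
This is a subgroup of $G_*$ containing $\scl{S}$, and hence is a union of double cosets of $\scl{S}$. Thus it suffices to test whether $og\in L$ for one $g$ over each non-trivial double coset.

In the rotation group $H=\scl{A,B}$ of $K$, the double cosets of $\scl{A}$ correspond to the orbits of $\scl{A}$ on the vertices of $K$. These orbits consist of the vertices at a given edge-distance $j$ from the chosen vertex on $\ell$. For the cube, $B$, $BAB$ and $BABA^{-1}B$ take $(1,1,1)$ to $(1,1,-1)$, $(-1,1,-1)$ and $(-1,-1,-1)$. For the octahedron, $B$ and $BA^2B$ take $(0,1,0)$ to $(1,0,0)$ and $(0,-1,0)$. For the tetrahedron only $B$ is needed. Replacing $B$ by $T$ in these words, we obtain the \emph{test points} $w_j$:
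\begin{equation}\label{points}
\begin{array}{ll}
i=1: & w_1=oT=(a,0,b);\\[3pt]
i=2: & w_1=oT=(c,-c,d),\qquad w_2=oTAT=(d+c,-2c,d-c),\\
     & w_3=oTATA^{-1}T=(d+2c,d-2c,d+2c);\\[3pt]
i=3: & w_1=oT=(c,-c,d),\qquad w_2=oTA^2T=(0,-2c,2d).
\end{array}
\end{equation}

\section{Helical faces}
\label{helical}

Let $\eps=1$, so that $S=A$ and $G_*=H$. We write $\La_{(1,1,1)}$ for the lattice of integer vectors whose three coordinates have the same parity.

\begin{lemma}\label{trans}
The translation subgroup is $L=(b-a)\La_{(1,1,1)}$, $4c\BZ^3$ or $d\La_{(1,1,1)}$, according as $i=1$, $2$ or $3$. In particular, the vertex-set $oG$ is discrete.
\end{lemma}

\begin{proof}
Of the three defining relations of $H$ in (F2), the first two already hold for $A$ and $T$ in $G$. So the kernel $L$ of $G\to H$ is the normal closure of $(TA^{-1})^p$. In other words, $L$ is generated by the images under $H$ of the vector $t$ in \eqref{pitch}, and this gives the stated lattices. Since $H$ is finite, $oG$ is a finite union of cosets of $L$.
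\end{proof}

\begin{lemma}\label{faithful}
We have $G_o=\scl{S}$, except when $i=2$ and $d/c\in2+4\BZ$, or $i=3$ and $c/d\in\BZ$.
\end{lemma}

\begin{proof}
By \eqref{crit}, $G_o=\scl{S}$ if and only if no test point \eqref{points} lies in $L$.

Let $i=1$. If $w_1\in L$, then $a/(b-a)$ and $b/(b-a)$ are both even integers. This is impossible, as they differ by $1$.

Let $i=2$. The second coordinates show that $w_1,w_2\notin4c\BZ^3$. Further, $w_3\in4c\BZ^3$ if and only if $d/c\in2+4\BZ$.

Let $i=3$. Then $w_2\in d\La_{(1,1,1)}$ if and only if $c/d\in\BZ$, and $w_1\in d\La_{(1,1,1)}$ also requires $c/d\in\BZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only (b) and (c) remain. By Lemmas~\ref{three} and~\ref{faces}, a discrete chiral polyhedron with infinite faces is congruent to some $P_i^+$ with $v$ admissible. By \eqref{stab} and Lemma~\ref{faithful}, its parameters are as in (b). Conversely, for these parameters $P_i^+$ is a chiral polyhedron by Lemmas~\ref{faithful}, \ref{poly} and~\ref{equiv}. It is discrete by Lemma~\ref{trans}, and its faces are given by Lemma~\ref{faces}.

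Part (c) is Lemma~\ref{equiv}, since $R$ changes the parameters to $(b,a)$, $(-c,d)$ or $(c,-d)$ according as $i=1$, $2$ or $3$.
\end{proof}

Note that the homomorphism $G\to H$ maps $S,T$ to the generators $A,B$ for $K$. It therefore induces the coverings of the tetrahedron, cube and octahedron by $P_1^+$, $P_2^+$ and $P_3^+$ described in \cite[\S7]{s2}.

\section{Finite faces}
\label{finite}

We end by determining the parameters for $\eps=-1$, which makes the full enumeration independent of~\cite{s1}. The families $P_1^-(a,b)$, $P_2^-(c,d)$ and $P_3^-(d/2,-c)$ are, up to congruence, those denoted there by $P(a,b)$, $Q(c,d)$ and $Q(c,d)^*$.

\begin{theorem}\label{fin}
Up to similarity, the discrete chiral polyhedra in $\BE^3$ with finite faces are precisely the following:
\begin{itemize}
\item[\rm(a)] $P_1^-(a,b)$, of type $\{6,6\}$, with $a,b$ coprime integers and $b\neq\pm a$;
\item[\rm(b)] $P_2^-(c,d)$, of type $\{4,6\}$, and $P_3^-(d/2,-c)$, of type $\{6,4\}$, with $c,d$ coprime non-zero integers and $d\not\equiv2\pmod4$.
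\end{itemize}
\end{theorem}

\begin{proof}
The types are given by the periods of $U$ and $S$. By Sections~\ref{special} and~\ref{exist}, we need only decide when $G$ is discrete and $G_o=\scl{S}$.

First let $i=1$ or $2$. Then $Z:=-I=S^3$ and $A=S^4$ lie in $G$. So
\[ G=\scl{A,T,Z},\qquad G_*=H\times\scl{Z},\qquad \scl{S}=\scl{A}\times\scl{Z}, \]
and the test points are again those in \eqref{points}. The group $G_*$ is defined by the relations of (F2) together with $Z^2=I$, $AZ=ZA$ and $(ZB)^2=I$. All but two of these hold in $G$, with $T$ in place of $B$. The exceptions give the translations $(TA^{-1})^p$ by $t$ and $(ZT)^2$ by $2v$. Hence $L$ is generated by the images of $t$ and $2v$ under $G_*$.

Since $G_*$ contains all sign changes and cyclic shifts of coordinates, $L$ contains $4a\BZ^3+4b\BZ^3$ or $4c\BZ^3+4d\BZ^3$, respectively. Discreteness thus requires the two parameters to be rationally dependent. We may then scale them to coprime integers, and $G$ is discrete because $L\subset\BZ^3$.

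If $i=1$, then $L\subset\La_{(1,1,1)}$. The point $w_1=(a,0,b)$ has both an even and an odd coordinate, so $w_1\notin L$. This gives (a).

If $i=2$, then $G_*$ consists of all signed permutations of coordinates. Let $\La$ be the lattice generated by $vG_*$. It contains $2c\BZ^3+2d\BZ^3=2\BZ^3$, so $t\in2\La$ and $L=2\La\subset2\BZ^3$. If $c$ and $d$ are odd, then $\La=\La_{(1,1,1)}$. If $d$ is even, then $c$ is odd and $\La$ consists of the integer vectors with even coordinate sum. Now $w_1\notin L$, because $c,d$ are coprime. For $w_2\in L$ we would need $c,d$ odd, but then two coordinates of $\frac12w_2$ differ by the odd number $c$. Finally, $w_3\in L$ if and only if both $d$ and $c+\frac32d$ are even, that is, $d\equiv2\pmod4$.

Now let $i=3$, and write $v=(\frac d2,-\frac d2,-c)$. Then
\[ xU=(-\xi_3-c,\,-\xi_1+\tfrac d2,\,-\xi_2-\tfrac d2). \]
This map fixes $z:=\frac12(d-c,\,c,\,-c-d)$, and $zT-z=(c,-c,d)$. With $z$ as origin, $U^{-1}$ and $T$ become the generators of $P_2^-(c,d)$. So $G_*$ and $L$ are as in the previous case, and again we may take $c,d$ to be coprime integers.

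Since $S=-A$, every double coset of $\scl{S}$ in $G_*=H\times\scl{-I}$ contains one of $\pm I$, $\pm B$, $\pm BA^2B$. Moreover, $G$ contains $A^2=S^2$ and the point reflection $U^3\colon x\mapsto2z-x$. The points to be tested are therefore
\begin{gather*}
w_1=(\tfrac d2,-\tfrac d2,-c),\qquad w_2=(0,-d,-2c),\qquad 2z=(d-c,\,c,\,-c-d),\\
2z-w_1=(\tfrac d2-c,\,\tfrac d2+c,\,-d),\qquad 2z-w_2=(d-c,\,d+c,\,c-d).
\end{gather*}
Neither $w_1$ nor $2z$ lies in $L$, because $c,d$ are coprime. For $2z-w_2\in L$ we would need $c,d$ odd, but then two coordinates of $\frac12(2z-w_2)$ differ by $c$. Finally, $w_2\in L$ if and only if both $d$ and $c+\frac d2$ are even, and $2z-w_1\in L$ requires the same. Once more the exceptional case is $d\equiv2\pmod4$, which completes the proof.
\end{proof}

\end{document}
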